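# A short proof of the Ito–Terwilliger classification for the augmented tridiagonal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito and Terwilliger classified the finite-dimensional irreducible modules of the augmented tridiagonal algebra by Drinfeld polynomials, and realized them as tensor products of evaluation modules. We prove both results directly from the defining relations, using only linear algebra. One argument covers all three kinds of the algebra, and the Chari–Pressley theorem is not used. We also derive the application to tridiagonal pairs.

## 1. Introduction

### 1.1. The theorems

Fix $q\in\mathbb C^\times$, not a root of unity, and $(\varepsilon,\varepsilon^*)\in\{(1,1),(1,0),(0,0)\}$. Put $\{n\}=q^n-q^{-n}$, $[n]=\{n\}/\{1\}$, and
$$\mu(\kappa)=\varepsilon^*\kappa^2+\varepsilon\kappa^{-2},\qquad h(\kappa)=\{1\}\{3\}\bigl(\mu(q\kappa)-\mu(q^3\kappa)\bigr),$$
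$$\Gamma(x,y)=x^3y-[3]x^2yx+[3]xyx^2-yx^3 .$$
The *augmented tridiagonal algebra* $\mathcal T$ has generators $x,y,k^{\pm1}$ and relations $kx=q^2xk$, $ky=q^{-2}yk$,
$$\Gamma(x,y)=x^2h(k),\qquad \Gamma(y,x)=-h(k)y^2. \tag{1}$$
These are the relations of [IT, §1.2] with the powers of $k$ moved to one side.

All modules are finite-dimensional. A module $V$ is *graded*, of *type* $s\ne0$ and *diameter* $d$, if $V=V_0\oplus\dots\oplus V_d$ with each $V_i\neq0$ and $k=sq^{2i-d}$ on $V_i$. Then $xV_i\subseteq V_{i+1}$ and $yV_i\subseteq V_{i-1}$. Irreducible modules are graded, because the eigenspaces of $k$ along a maximal progression of ratio $q^2$ span a submodule.

A graded module is *sharp* if $\dim V_0=1$. Then $y^ix^i$ acts on $V_0$ by a scalar $\sigma_i=\sigma_i(V)$, and the *Drinfeld polynomial* is
$$P_V(\lambda)=\sum_{i=0}^d p_i\prod_{j=i+1}^d\bigl(\lambda-\mu(sq^{j-d})\bigr),\qquad p_i=\frac{(-1)^i\sigma_i}{\{1\}^2\cdots\{i\}^2}. \tag{2}$$
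For fixed $s,d$, this formula matches the tuples $(\sigma_1,\dots,\sigma_d)$ bijectively with the monic polynomials of degree $d$. Also $P_V(\mu(s))=p_d$.

**Theorem 1** ([IT, Theorems 1.8, 1.9, 1.9′]). *An irreducible module $V$ of diameter $d$ has $\dim V_i\le\binom di$. The map $V\mapsto P_V$ is a bijection from the isomorphism classes of irreducible modules of type $s$ and diameter $d$ to the monic polynomials $P$ of degree $d$ with $P(\mu(s))\ne0$.*

For $\ell\ge1$ and $a\ne0$, the evaluation module $V(\ell,a)$ of the $U_q(sl_2)$-loop algebra has basis $v_0,\dots,v_\ell$, with $k_0v_j=k_1^{-1}v_j=q^{2j-\ell}v_j$ and
$$e_1^-v_j=[j+1]v_{j+1},\quad e_1^+v_j=[\ell-j+1]v_{j-1},\quad e_0^+=aq\,e_1^-,\quad e_0^-=(aq)^{-1}e_1^+ .$$
Here $v_{-1}=v_{\ell+1}=0$. The coproduct is $\Delta k_i=k_i\otimes k_i$ and $\Delta e=e\otimes1+k_i\otimes e$ for $e=e_i^+,\ e_i^-k_i$. On a tensor product of evaluation modules put
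$$x=-q^{-1}\{1\}^2(se_0^++\varepsilon s^{-1}e_1^-k_1),\qquad y=\varepsilon^*se_0^-k_0+s^{-1}e_1^+,\qquad k=sk_0. \tag{3}$$

The *string* of $V(\ell,a)$ is $S(\ell,a)=\{aq^{2i-\ell-1}:1\le i\le\ell\}$, and its *inverse* is $S(\ell,a^{-1})$. Two strings are *adjacent* if their union is a string longer than both. In case $(1,0)$, where $e_0^-$ is not used, we also allow $a=0$ and read $\varepsilon^*a^{-1}$ as $0$. The resulting *null string* consists of $\ell$ zeros and is adjacent to nothing.

A *family* $\mathcal S$ is a list of strings $S(\ell_1,a_1),\dots,S(\ell_n,a_n)$, $n\geq 0$, at most one of them null. Families are *equivalent* if they differ by reordering and, in case $(1,1)$, by inverting members. A family is *good* if no equivalent family has two adjacent members. This is "general position" in [IT], and "strongly in general position" in case $(1,1)$.

Let $V_s(\mathcal S)$ be $V(\ell_1,a_1)\otimes\dots\otimes V(\ell_n,a_n)$ with the operators (3). Put
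$$\rho(c)=-c-\varepsilon\varepsilon^*c^{-1},\qquad P_{\mathcal S}(\lambda)=\prod_{S\in\mathcal S}\prod_{c\in S}(\lambda-\rho(c)).$$

**Theorem 2** ([IT, Theorems 1.15, 1.18, 1.21]).

(a) *$V_s(\mathcal S)$ is a sharp module of type $s$ and diameter $\sum\ell_i$, with Drinfeld polynomial $P_{\mathcal S}$.*

(b) *It is irreducible if and only if $\mathcal S$ is good and $P_{\mathcal S}(\mu(s))\ne0$.*

(c) *Every irreducible module of type $s$ is isomorphic to some $V_s(\mathcal S)$.*

(d) *Irreducible modules $V_s(\mathcal S)$, $V_s(\mathcal S')$ are isomorphic if and only if $\mathcal S,\mathcal S'$ are equivalent.*

The condition $P_{\mathcal S}(\mu(s))\ne0$ says that the strings avoid $-s^{\pm2}$ in case $(1,1)$, and $-s^{-2}$ in case $(1,0)$. It always holds in case $(0,0)$.

### 1.2. Previous work

The only complete proof of these theorems that I know is [IT, §§2–7]. It uses the analysis of the $q$-Serre relations in [IT04], the Chari–Pressley theorem on tensor products [CP], and the symmetry of the shape of a tridiagonal pair [ITT]. It finishes the irreducibility proof differently in each of the three cases.

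For tridiagonal pairs over algebraically closed fields, with arbitrary $q$, Nomura and Terwilliger [NT] proved sharpness and uniqueness. Ito, Nomura and Terwilliger [INT] completed the classification by parameter arrays. Those results do not include Theorem 2(b). Hattai and Ito [HI] classified the irreducible modules of the subalgebra of $U_q(\widehat{sl}_2)$ that governs case $(1,0)$. Recent work on presentations of the $q$-Onsager algebra [BG] quotes the Ito–Terwilliger classification.

### 1.3. What is new

The statements are those of [IT]. The proof is simpler in three ways.

1. **One irreducibility criterion** (§4) replaces [IT, §§6, 7.1, 7.2]. It comes from two explicit intertwiners and adds a whole string at a time. It applies to a class of tensor factors that is closed under duality in all three cases.
2. **Existence is proved before uniqueness.** Commutativity of the $y^ix^i$ on $V_0$, the inequality $\sigma_d\ne0$ and the binomial bound are then read off from the examples (§3).
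3. **The Chari–Pressley theorem is not needed.** Reordering of tensor factors and the necessity of general position follow by comparing dimensions (§5).

Several ingredients are borrowed and reproved here. The length-one product formula is from [IT, §5]. Lemma 6, with its Vandermonde argument, is from [IT04], and rests on Lusztig's higher Serre relations. The case $\ell=1$ of Proposition 8 corresponds to [IT, Proposition 6.1]. Testing a module together with its dual is standard, as in [CP]. So is moving a tensor factor across a homomorphism; see for example [KKKO].

## 2. Blocks

For a function $f$ of $\kappa$, write $f_n(\kappa)=f(q^n\kappa)$; likewise $g_n$ and $h_n$. If $f\in\mathbb C\kappa+\mathbb C\kappa^{-1}$, then
$$f_{m-n+1}+f_{m-n+3}+\dots+f_{m+n-1}=[n]f_m. \tag{4}$$

A *block* is a triple $N=(\ell,f,g)$, with $\ell\ge0$ and $f,g\in\mathbb C\kappa+\mathbb C\kappa^{-1}$, such that
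$$f_{i-1}\,g_{\ell-i}=\{1\}^2(r_i-\mu)\qquad(i\in\mathbb Z) \tag{5}$$
for some constants $r_i$. Put $P_N=\prod_{i=1}^\ell(\lambda-r_i)$. The following are again blocks (the last two for $\ell\ge1$).

| Block | Its $i$-th constant |
|---|---|
| $N^\vee=(\ell,g,f)$ | $r_{\ell+1-i}$ |
| $N^+=(\ell,f_1,g_{-1})$ | $r_{i+1}$ |
| $N'=(\ell-1,f_1,g)$ | $r_{i+1}$ |
| $L=(1,f,g_{\ell-1})$ | $r_i$ |

For a graded module $V$, let $V\otimes N=\bigoplus_{j=0}^\ell V\otimes v_j$. For $u\in V$ with $ku=\kappa u$, define
$$\begin{aligned}
k(u\otimes v_j)&=\kappa q^{2j-\ell}\,u\otimes v_j,\\
x(u\otimes v_j)&=xu\otimes v_j+[\ell-j]f_j\;u\otimes v_{j+1},\\
y(u\otimes v_j)&=yu\otimes v_j+[j]g_{j-1}\;u\otimes v_{j-1}.
\end{aligned} \tag{6}$$
Here and below, functions are evaluated at the eigenvalue $\kappa$ of $u$. The relations with $k$ clearly hold, and Lemma 4 will verify (1).

The steps $v_j\to v_{j+1}$ and $v_{j+1}\to v_j$ carry the constants $[\ell-j]$ and $[j+1]$. By rescaling the $v_j$, we may replace these by any constants with the same product.

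Let $V^\vee$ be the dual space of $V$, with $x,y,k$ acting as the transposes of $y,x,k$. This operation exchanges the two relations (1). It preserves irreducibility, type, diameter and the $\sigma_i$. Transposing (6) and rescaling gives
$$(V\otimes N)^\vee\cong V^\vee\otimes N^\vee. \tag{7}$$

**Lemma 3.** *Define nonzero scalars $b_0,\dots,b_\ell$ by $b_0=1$ and $[\ell-i]b_{i+1}+[i+1]b_i=0$. The following maps commute with $x,y,k$ (the first for $\ell\geq1$):*
$$\begin{aligned}
\pi&:(V\otimes N')\otimes L\to V\otimes N,& u\otimes v_j\otimes v_e&\mapsto u\otimes v_{j+e},\\
\gamma&:(V\otimes N)\otimes N^+\to V,& u\otimes v_i\otimes v_j&\mapsto\delta_{i+j,\ell}\,b_i\,u.
\end{aligned}$$

*Proof.* This is clear for $k$, and for the terms in which $x$ or $y$ acts on $u$.

For $\pi$, the remaining terms agree identically for $x$ with $e=1$ and for $y$ with $e=0$. The other two cases are
$$[\ell-j-1]f_{j+1}+f_{2j-\ell+1}=[\ell-j]f_j,\qquad [j]g_{j-1}+g_{2j}=[j+1]g_j,$$
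which follow from (4).

For $\gamma$, the remaining terms come from $x(u\otimes v_i\otimes v_{\ell-1-i})$ and $y(u\otimes v_{i+1}\otimes v_{\ell-i})$. They are $f_iu$ and $g_iu$, respectively, multiplied by $[\ell-i]b_{i+1}+[i+1]b_i=0$. ∎

We shall twice use the following observation.

> **(Q)** If a sharp module of diameter at most $d$ maps onto a sharp module of diameter $d$, the two have the same Drinfeld polynomial.

Indeed, $k$ must have the same eigenvalues on both, so the map identifies their degree-zero spaces.

**Lemma 4.** *If $V$ is graded of type $s$ and diameter $d$, then $V\otimes N$ is a graded module of type $s$ and diameter $d+\ell$. If $V$ is sharp, so is $V\otimes N$, and $P_{V\otimes N}=P_VP_N$.*

*Proof.* Only (1) and the product formula need proof, and $\ell=0$ is trivial. Since $\pi$ is onto and $P_N=P_{N'}P_L$, induction and (Q) reduce us to $\ell=1$. In that case $fg=\{1\}^2(r_1-\mu)$, and (4) gives
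$$\begin{aligned}
x^i(u\otimes v_0)&=x^iu\otimes v_0+[i]f_{i-1}\,x^{i-1}u\otimes v_1,& x^i(u\otimes v_1)&=x^iu\otimes v_1,\\
y^i(u\otimes v_1)&=y^iu\otimes v_1+[i]g_{1-i}\,y^{i-1}u\otimes v_0,& y^i(u\otimes v_0)&=y^iu\otimes v_0.
\end{aligned} \tag{8}$$

*The relations.* For $i+j=3$, (8) gives
$$\begin{aligned}
x^iyx^j(u\otimes v_0)={}&\bigl(x^iyx^j+[j]f_{j-1}g_{2j-2}x^2\bigr)u\otimes v_0\\
&+\bigl([i]f_jx^{i-1}yx^j+[j]f_{j-1}x^iyx^{j-1}+[i][j]f_{j-1}f_jg_{2j-2}x\bigr)u\otimes v_1,\\
x^iyx^j(u\otimes v_1)={}&g_{2j}x^3u\otimes v_0+\bigl(x^iyx^j+[i]f_{j+2}g_{2j}x^2\bigr)u\otimes v_1.
\end{aligned}$$
Sum over $j=0,1,2,3$ with coefficients $1,-[3],[3],-1$. The words of length three cancel. Using (1) on $V$, we get
$$\begin{aligned}
\Gamma(x,y)(u\otimes v_0)&=(h-[3]A)\,x^2u\otimes v_0+[3][2]f_1(f_2g_2-f_0g_0)\,xu\otimes v_1,\\
\Gamma(x,y)(u\otimes v_1)&=(h+[3]B)\,x^2u\otimes v_1,
\end{aligned}$$
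where
$$\begin{aligned}
A&=f_0g_0-[2]f_1g_2+f_2g_4=f_0g_0-f_1g_1-f_2g_2+f_3g_3,\\
B&=f_2g_0-[2]f_3g_2+f_4g_4=f_1g_1-f_2g_2-f_3g_3+f_4g_4.
\end{aligned}$$
The second equality in each line is bilinear in $f,g$, and is immediate for $f,g\in\{\kappa,\kappa^{-1}\}$. Now $h=[3](f_3g_3-f_1g_1)$, so
$$h-[3]A=[3](f_2g_2-f_0g_0)=h_{-1},\qquad h+[3]B=h_1 .$$
By (8), this says that $\Gamma(x,y)=x^2h(k)$ on $V\otimes N$. The second relation follows from (7).

*The product formula.* Taking $u\in V_0$ in (8) gives $\sigma_i(V\otimes N)=\sigma_i+[i]^2f_{i-1}g_{i-1}\sigma_{i-1}$. Equivalently, with $p_{-1}=p_{d+1}=0$,
$$p_i(V\otimes N)=p_i+\bigl(\mu(sq^{i-1-d})-r_1\bigr)p_{i-1}.$$
Put $R_n=\prod_{j=0}^{n-1}(\lambda-\mu(sq^{-j}))$. Then $P_V=\sum p_iR_{d-i}$ and
$$(\lambda-r_1)R_{d-i}=R_{d+1-i}+\bigl(\mu(sq^{i-d})-r_1\bigr)R_{d-i}.$$
Hence $(\lambda-r_1)P_V=P_{V\otimes N}$. ∎

Let $\mathbb C_s$ be the one-dimensional module with $x=y=0$ and $k=s$.

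**Corollary 5.** *For any $s,d$ and any $\sigma_1,\dots,\sigma_d$, there is a sharp module $V$ with these data and with $\dim V_i=\binom di$.*

*Proof.* Define $P$ by (2). For each root $r$ of $P$, counted with multiplicity, $\{1\}^2(r-\mu)$ is a quadratic form in $\kappa,\kappa^{-1}$. Factor it as $fg$. Tensor $\mathbb C_s$ successively with the $d$ blocks $(1,f,g)$ and apply Lemma 4. ∎

## 3. Proof of Theorem 1

A *word* is a product of $x$'s and $y$'s. Its *height* is the number of $x$'s minus the number of $y$'s. Let $n_1,n_2,\dots$ be the lengths of its maximal runs of equal letters, from left to right. A *valley* is an index $i$ with $n_{i-1}\ge n_i<n_{i+1}$.

**Lemma 6.** *In $\mathcal T$, every word is a linear combination of elements $\omega k^j$, where $\omega$ is a word of the same height without valleys.*

*Proof.* The right sides of (1) are shorter than the left sides and have the same height. By induction on length, we may therefore work modulo $\Gamma(x,y)=\Gamma(y,x)=0$.

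The operators $D_jw=xw-q^{2j}wx$ satisfy
$$D_{i+j}(ww')=(D_iw)w'+q^{2i}w(D_jw').$$
Put $y_0=y$ and $y_{e+1}=D_{e-1}y_e$, so that $y_3=\Gamma(x,y)=0$. The operator $D_{e_1+\dots+e_b-b}$ sends $y_{e_1}\cdots y_{e_b}$ to a combination of such products with one index raised by $1$. After $2b+1$ steps some index reaches $3$, so $D_b\cdots D_{-b}\,y^b=0$.

Thus the linear map $X^a\mapsto x^ay^bx^{n-a}$, on polynomials of degree at most $n$, kills the multiples of $\prod_{|j|\le b}(X-q^{2j})$. Any $2b+1$ distinct powers $X^a$ form a basis modulo this polynomial, by the Vandermonde determinant in the distinct numbers $q^{2a}$. So if $a\ge b<c$, then $x^ay^bx^c$ is a combination of the $2b+1$ words
$$x^{a'}y^bx^{c'}\qquad\text{with }a'+c'=a+c,\ \text{ and }a'<b\text{ or }c'\le b.$$
The same holds with $x,y$ exchanged.

Apply this at a valley of a word. If $\min(a',c')<\min(a,c)$, then $\sum n_i^2$ increases, and any merging of runs increases it further. Otherwise $a=b=c'$ and $a'=c>a$. In both cases $(\sum n_i^2,n_1,n_2,\dots)$ increases lexicographically. The length is fixed, so the process ends. ∎

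**Proposition 7.** *Every irreducible module $V$ is sharp. It is a subquotient of every sharp module $V'$ that has the same $\sigma_i$ for all $i$ and the same eigenvalue of $k$ in degree zero.*

*Proof.* Fix $\kappa$, and consider all graded modules $U$ with $k=\kappa$ on $U_0$. Put $\Sigma_i=y^ix^i$.

A word kills $U_0$ if one of its right factors has negative height. Any other nonempty word of height $0$ has the form $y^{n_1}x^{n_2}\cdots x^{n_{2p}}$ with $n_1\ge n_2$. If it has no valley, then $n_1\ge n_2\ge n_3\ge\cdots$, and height $0$ forces $n_{2i-1}=n_{2i}$. By Lemma 6, every combination $\omega$ of words of height $0$ therefore acts on $U_0$ as a finite sum
$$\sum_{\nu_1\ge\dots\ge\nu_p\ge1}c_\nu\,\Sigma_{\nu_1}\cdots\Sigma_{\nu_p}, \tag{9}$$
where $p\geq0$ and *the $c_\nu$ depend on $\omega$ and $\kappa$ but not on $U$*.

Take $\omega=\Sigma_i\Sigma_j-\Sigma_j\Sigma_i$. It kills $U_0$ when $U$ is sharp. By Corollary 5, applied with arbitrarily large diameter, the polynomial $\sum c_\nu\sigma_{\nu_1}\cdots\sigma_{\nu_p}$ vanishes identically. So all $c_\nu$ are zero, and the $\Sigma_i$ commute on $U_0$ for *every* $U$.

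Now let $V$ be irreducible, and let $u\in V_0$ be a common eigenvector of the $\Sigma_i$. Since $V=\mathcal Tu$, (9) gives $V_0=\mathbb Cu$.

Finally, let $u'$ span $V_0'$ and put $G=\mathcal T(u,u')\subseteq V\oplus V'$. By (9), $G_0=\mathbb C(u,u')$. The submodule $G\cap V$ of $V$ does not contain $u$, so it is zero. Hence $G$ embeds in $V'$, and it maps onto $V$. ∎

*Proof of Theorem 1.* Let $V$ be irreducible of type $s$ and diameter $d$, and let $e\le d$ be maximal with $\sigma_e\ne0$. Corollary 5 gives a sharp module $V'$ of type $sq^{e-d}$ and diameter $e$ with the same $\sigma_i$. By Proposition 7, $V$ is a subquotient of $V'$. Hence $e=d$, so $P_V(\mu(s))\ne0$ and $\dim V_i\le\binom di$.

Injectivity is immediate from Proposition 7.

For surjectivity, Corollary 5 gives a sharp module of type $s$ with the prescribed polynomial $P$. Take its composition factor in which $k$ has the eigenvalue $sq^{-d}$. This factor has the same $\sigma_i$. Since $\sigma_d\ne0$, it has diameter $d$, type $s$ and polynomial $P$. ∎

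## 4. The irreducibility criterion

**Proposition 8.** *Let $V$ be irreducible of type $s$ and diameter $d$. Let $N=(\ell,f,g)$ be a block with $P_N(\mu(s))\ne0$ and $P_V(r_{\ell+1})\ne0$. Then every nonzero submodule of $M=V\otimes N$ contains $M_0$ and $M_{d+\ell}$.*

*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. For $\ell\ge1$, the block $N'$ satisfies the same hypotheses, so the conclusion holds for $M'=V\otimes N'$.

By Theorem 1 and Lemma 4, $M_0$ and $M_{d+\ell}$ are lines and $\sigma_{d+\ell}(M)\ne0$. So a submodule containing one of them contains both. Suppose an irreducible submodule $W$ contains neither. Let $m$ and $n$ be the least and greatest $i$ with $W\cap M_i\ne0$. Then $0<m\le n<d+\ell$.

*Step 1: $m\ge\ell$.* Otherwise a nonzero $w\in W\cap M_m$ does not involve $v_\ell$. So $w=\pi(u\otimes v_0)$ with $0\ne u\in M'_m$. By induction $\mathcal Tu\supseteq M'_0$, so there is a word $\omega$ of negative height with $\omega u\ne0$. Choose a shortest one.

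Expand $\omega(u\otimes v_0)$ in $M'\otimes L$ by (6). Every term other than $\omega u\otimes v_0$ is a multiple of some $\omega'u\otimes v_e$, where $\omega'$ is shorter than $\omega$ and has height $\operatorname{ht}(\omega)-e<0$. These terms vanish by the choice of $\omega$. Thus $\omega w=\pi(\omega u\otimes v_0)$, which is nonzero because $\pi(\,\cdot\otimes v_0)$ is injective. This contradicts the minimality of $m$.

*Step 2: $n\le d$.* Otherwise a nonzero $w\in W\cap M_n$ does not involve $v_0$. So $w=\pi(u\otimes v_1)$ with $0\neq u\in M'_{n-1}$. Since $\mathcal Tu\supseteq M'_{d+\ell-1}$, there is a shortest word $\omega$ of positive height with $\omega u\ne0$. The shorter words in the expansion now have height $\operatorname{ht}(\omega)+1-e>0$. As before $\omega w=\pi(\omega u\otimes v_1)\ne0$, contradicting the maximality of $n$.

*Step 3.* By Steps 1 and 2, $W$ has diameter at most $d-\ell$. So $W\otimes N^+$ is sharp of diameter at most $d$. The homomorphism $\gamma:W\otimes N^+\to V$ is nonzero, because $\gamma(w\otimes v_{\ell-i})$ is $b_i$ times the $v_i$-component of $w$. Hence it is onto. By (Q) and Lemma 4,
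$$P_V=P_W\,(\lambda-r_2)\cdots(\lambda-r_{\ell+1}).$$
This contradicts $P_V(r_{\ell+1})\ne0$. ∎

**Corollary 9.** *If in addition $P_V(r_0)\ne0$, then $V\otimes N$ is irreducible.*

*Proof.* Proposition 8 now applies also to $M^\vee\cong V^\vee\otimes N^\vee$. A nonzero submodule $W\subseteq M$ contains $M_0$. So its annihilator is a submodule of $M^\vee$ that does not contain $(M^\vee)_0$. The annihilator is therefore zero, and $W=M$. ∎

## 5. Proof of Theorem 2

**(a)** Let $u$ lie in a tensor product of evaluation modules, with $ku=\kappa u$, and let $v_j\in V(\ell,a)$. The coproduct and (3) give
$$\begin{aligned}
x(u\otimes v_j)&=xu\otimes v_j+q^{-j}[j+1]f_j\,u\otimes v_{j+1},\\
y(u\otimes v_{j+1})&=yu\otimes v_{j+1}+q^{j}[\ell-j]g_j\,u\otimes v_j,
\end{aligned}$$
and $y(u\otimes v_0)=yu\otimes v_0$, where
$$f=-\{1\}^2(a\kappa+\varepsilon q^{\ell-1}\kappa^{-1}),\qquad g=\varepsilon^*a^{-1}q^{1-\ell}\kappa+\kappa^{-1}.$$
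After rescaling the $v_j$, this is (6). Multiplying out shows that (5) holds with
$$r_i=\rho(aq^{2i-\ell-1}). \tag{10}$$
So $V_s(\mathcal S)$ is obtained from $\mathbb C_s$ by tensoring with blocks, and Lemma 4 gives (a).

Below we use that $\rho(c)=\rho(c')$ exactly when $c'=c$ or, in case $(1,1)$, $c'=c^{-1}$. In particular, equivalent families give the same polynomial. They also give the same dimension $\prod(\ell_i+1)$.

**(b), "if".** First suppose $\ell_1\le\dots\le\ell_n$. We add the factors one at a time, using Corollary 9. Let $S=S(\ell,a)$ be the next string. By (10), we must check that for $c=aq^{\pm(\ell+1)}$, no earlier string $S'$ contributes the root $\rho(c)$.

This is clear if $S$ or $S'$ is null, since then $\rho(c)=-c$ and the other string is not null. Otherwise, suppose $c\in S'$, after inverting $S'$ if necessary in case $(1,1)$. Then $S\cup S'$ is a string longer than $S$, hence also longer than $S'$. This contradicts goodness. So the product is irreducible.

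The product in any other order has this irreducible module as a subquotient, by (a) and Proposition 7. The dimensions agree, so it is irreducible too.

**(b), "only if".** Theorem 1 gives $P_{\mathcal S}(\mu(s))\ne0$. Suppose $\mathcal S$ is not good. Pass to an equivalent family with two adjacent strings, and replace these by their union and their intersection, omitting the latter if it is empty. The polynomial is unchanged. The two lengths keep their sum and move further apart, so $\prod(\ell_i+1)$ strictly decreases. By Proposition 7, an irreducible $V_s(\mathcal S)$ would be a subquotient of this smaller module, which is impossible.

**(c)** Let $V$ be irreducible of type $s$. Then $P_V=P_{\mathcal S}$ for some family: use strings of length one, except that in case $(1,0)$ the zero roots form a null string. In case $(0,0)$ there are no zero roots, because $\mu(s)=0$.

Choose such a family with $\prod(\ell_i+1)$ minimal. By the preceding paragraph it is good. By (b) and Theorem 1, $V\cong V_s(\mathcal S)$.

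**(d)** By Theorem 1, it suffices to recover a good family, up to equivalence, from $P=P_{\mathcal S}$. In case $(1,0)$, the multiplicity of the root $0$ determines the null string; remove it.

If $P\ne1$, choose $c\ne0$ with $P(\rho(c))=0\ne P(\rho(q^2c))$. Let $S$ be a longest string containing $c$ among the members of $\mathcal S$ and, in case $(1,1)$, their inverses. Then $S=\{c,cq^{-2},\dots,cq^{2-2\ell}\}$ for some $\ell$. We claim that $\ell$ is the largest integer for which $\prod_{i=0}^{\ell-1}(\lambda-\rho(cq^{-2i}))$ divides $P$.

If not, $cq^{-2\ell}$ lies in another member $S'$, again possibly inverted in case $(1,1)$. Then $S\cup S'$ is a string longer than $S$. Goodness forces $S'\supsetneq S$, contrary to the choice of $S$.

So $P$ and $c$ determine $S$. Remove this member and use induction. ∎

## 6. The application to tridiagonal pairs

A *tridiagonal pair* is a pair of diagonalizable operators on a nonzero finite-dimensional space, with no nonzero proper common invariant subspace, each of which is block tridiagonal on suitably ordered eigenspaces of the other. For $s,t\ne0$ put
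$$z=x+tk+\varepsilon t^{-1}k^{-1},\qquad z^*=y+\varepsilon^*t^{-1}k+tk^{-1},\qquad\lambda_t=t^2+\varepsilon\varepsilon^*t^{-2},$$
$$\theta_i=stq^{2i-d}+\varepsilon(st)^{-1}q^{d-2i},\qquad\theta_i^*=\varepsilon^*st^{-1}q^{2i-d}+s^{-1}tq^{d-2i}.$$
On $V_i$ we have $z=x+\theta_i$ and $z^*=y+\theta_i^*$. The sequences $\theta_i,\theta_i^*$ are the standardized eigenvalue sequences of [IT, §1.1].

**Theorem 10** ([IT, Propositions 1.3, 1.5 and Theorem 1.11]). *Let $V$ be irreducible of type $s$ and diameter $d$.*

(a) *$z$ is diagonalizable if and only if $\theta_0,\dots,\theta_d$ are distinct, and likewise for $z^*$.*

*Suppose that the terms of each of the two sequences are distinct.*

(b) *$V$ is irreducible under $z,z^*$ if and only if $P_V(\lambda_t)\ne0$. In that case $z,z^*$ is a tridiagonal pair.*

(c) *Every tridiagonal pair with these ordered eigenvalue sequences arises from a unique such $V$, up to isomorphism.*

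*Proof.* (a) We have $\prod_i(z-\theta_i)=0$. If $u$ spans $V_0$, then $u,zu,\dots,z^du$ are independent, since $x^du\ne0$. So this product gives the minimal polynomial of $z$. For $z^*$, use $y^dV_d\ne0$.

*Tridiagonality.* We next verify the standard translation of (1). It holds for any graded space with a raising operator $x$ and a lowering operator $y$. Let $Z_i,Z_i^*$ be the eigenspaces of $z,z^*$ for $\theta_i,\theta_i^*$. Put
$$\phi_{ij}=(\theta_i-\theta_j)(\theta_i^*-\theta_j^*)=\{i-j\}^2\bigl(\mu(sq^{i+j-d})-\lambda_t\bigr),$$
$$F(a,b)=a^3-[3]a^2b+[3]ab^2-b^3+\varepsilon\{2\}^2(a-b).$$
Then $F(a,\theta_i)=(a-\theta_{i-1})(a-\theta_i)(a-\theta_{i+1})$. We claim that
$$\Gamma(z,z^*)+\varepsilon\{2\}^2(zz^*-z^*z)=\Gamma(x,y)-x^2h(k). \tag{11}$$
Expand the left side on $V_i$.

- The words of length four give $\Gamma(x,y)$.
- The words of length three cancel, because $\theta_{j-1}+\theta_j+\theta_{j+1}=[3]\theta_j$, and likewise for $\theta^*$.
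- The coefficients of $1,x,y,xy,yx$ are combinations of values and divided differences of $F$ at points $(\theta_a,\theta_b)$ with $|a-b|\le1$. So they vanish.
- The coefficient of $x^2$ is
$$(\theta_{i+2}-\theta_{i-1})\theta_i^*+[3](\theta_i-\theta_{i+2})\theta^*_{i+1}+(\theta_{i+3}-\theta_i)\theta^*_{i+2}=[3](\phi_{i+1,i+2}-\phi_{i,i+1})=-h(sq^{2i-d}).$$

This proves (11). The component $Z_i\to Z_j$ of its left side is $F(\theta_j,\theta_i)$ times that of $z^*$. This scalar vanishes exactly when $|i-j|\le1$. Indeed, for $a\ne b$ the condition $\theta_a=\theta_b$ depends only on $a+b$, so it fails whenever $1\le a+b\le2d-1$.

Hence the first relation (1) holds if and only if $z^*$ is tridiagonal on the $Z_i$. Transposing and exchanging $\theta,\theta^*$ shows that the second holds if and only if $z$ is tridiagonal on the $Z_i^*$.

(b) Let $W\ne0$ be invariant under $z,z^*$. If $W\supseteq V_0$, then $W=V$, because $\sum_i(W\cap V_i)$ is a nonzero $\mathcal T$-submodule. The same argument in $V^\vee$ shows that the annihilator of $W$ cannot contain $(V^\vee)_0$. Thus
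$$W\not\subseteq V_1+\dots+V_d=Z_1+\dots+Z_d .$$
So $W$ contains the line $Z_0$, which is spanned by
$$\xi=\sum_{i=0}^d\frac{x^iu}{(\theta_0-\theta_1)\cdots(\theta_0-\theta_i)},\qquad 0\ne u\in V_0 .$$
The spectral projection $E^*$ of $z^*$ onto $Z_0^*=V_0$ acts on $V_i$ as $y^i/\prod_{j=1}^i(\theta_0^*-\theta_j^*)$. Therefore
$$E^*\xi=\sum_{i=0}^d\frac{\sigma_i\,u}{\phi_{01}\cdots\phi_{0i}}=\frac{P_V(\lambda_t)}{\prod_{j=1}^d(\lambda_t-\mu(sq^{j-d}))}\,u .$$
If $P_V(\lambda_t)\ne0$, then $u\in W$ and $W=V$.

If $P_V(\lambda_t)=0$, we argue as in [IT, §4]. Put $H_i=(Z_0+\dots+Z_i)\cap(Z^*_{i+1}+\dots+Z_d^*)$. Tridiagonality gives $(z-\theta_i)H_i\subseteq H_{i-1}$ and $(z^*-\theta_{i+1}^*)H_i\subseteq H_{i+1}$. So $\sum H_i$ is invariant. It contains $\xi$ and lies in $\ker E^*$, so it is nonzero and proper.

(c) We use the split decomposition [ITT, Theorem 4.6]: for a tridiagonal pair $A,A^*$ with these eigenvalue sequences, there is a unique decomposition $V=\bigoplus_{i=0}^d V_i$ with $(A-\theta_i)V_i\subseteq V_{i+1}$ and $(A^*-\theta_i^*)V_i\subseteq V_{i-1}$. It determines unique $x,y,k$ of type $s$ and diameter $d$ with $z=A$ and $z^*=A^*$. They satisfy (1) by tridiagonality. The module is irreducible because the pair is. ∎

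By Theorems 1 and 2, these tridiagonal pairs correspond to the monic $P$ of degree $d$ with $P(\mu(s))P(\lambda_t)\ne0$, and each is realized on some $V_s(\mathcal S)$.

**Remarks.**

1. The linear bases and the injectivity of the algebra embeddings in [IT, §2] are not needed here and are not reproved. Nor is the invariance of $P_V$ under reversal of the eigenvalue orderings, which [IT] quotes from another paper.

2. Diagonalizability is a real hypothesis even in case $(1,1)$, contrary to [IT, Proposition 1.7]. Take an irreducible $V$ with $d=1$, and $t=s^{-1}$. Then $z=[2]+x$ is a Jordan block, and its only invariant line $V_1$ is not $z^*$-invariant. So $V$ is an irreducible module for the $q$-Onsager algebra on which $z$ is not diagonalizable. Accordingly, [IT, Theorem 1.17] should be read as a statement about modules with diagonalizable generators. Theorems 1, 2 and 10 are unaffected.
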